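\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ind}{\mathrm{ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\wref}{\preccurlyeq}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\newtheorem{conj}[defn]{Conjecture}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Modular Idempotents and Higher Lie Modules]{Modular Idempotents, Higher Lie Modules and Conjectures of Robinson and Lim}
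\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robinson conjectured that, for every finite group $G$, the class function counting the $p$-elements which commute with a given $p$-regular element is the character of a projective module. We prove this for the symmetric groups and show that it passes from any $G$ to every wreath product $G\wr\sym{n}$. The projective module is assembled from coloured higher Lie modules by means of the modular idempotents of the descent algebra. We also describe, for every finite Coxeter group and every field, the summands into which such idempotents cut the right ideals generated by Solomon's descent elements. In type $A$ this proves three conjectures of Lim, decides which of the summands are projective, and extends an exact sequence of Erdmann and Schocker to all Lie modules of degree divisible by $p$.
\end{abstract}

\subjclass[2020]{20C20, 20C30, 17B01, 05E10, 20F55}
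\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p$. The Lie module $\Lie_F(n)$ is the multilinear part of the free Lie algebra on $n$ letters, regarded as a right ideal of the group algebra $F\sym{n}$. By the Poincar\'e--Birkhoff--Witt theorem, $F\sym{n}$ has a filtration with one factor $\HL_F(\lambda)$ for each partition $\lambda$ of $n$, and each factor is induced from a tensor product of Lie modules. These factors are the higher Lie modules. When $p=0$ the filtration splits, and the study of its factors goes back to Thrall \cite{Thrall}. When $p>0$ the factors need not be projective, and one wants to know how they fit together into projective modules. For $\Lie_F(n)$ this question also arises in topology, in the work of Selick--Wu \cite{SW}.

The natural tool is the descent algebra of Solomon \cite{Sol}, which has a basis $\{\Xi^q\}$ indexed by the compositions of $n$. Garsia--Reutenauer \cite{GR} described its idempotents when $p=0$. When $p>0$, Erdmann--Schocker \cite{ES} showed that it has primitive idempotents $e_\mu$ indexed by the $p$-regular partitions, and they used these to place $\Lie_F(pk)$ in a short exact sequence when $p\nmid k$. Lim \cite{Lim} gave a construction of the $e_\mu$ and found a basis of the right ideal $\Xi^qF\sym{n}$. His paper ends with three conjectures. They predict the dimension of $\Xi^qe_\mu F\sym{n}$, that $\Xi^qF\sym{n}$ is the direct sum of these submodules, and that there is a similar exact sequence for $\Lie_F(p^\ell)$.

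The modules $e_\mu F\sym{n}$ also bear on a problem about arbitrary finite groups. For a finite group $G$, let $\Psi_G$ be the class function which vanishes on $p$-singular elements and whose value at a $p$-regular element $y$ is the number of $p$-elements of $C_G(y)$. Robinson \cite{Rob} conjectured that $\Psi_G$ is the character of a projective module, and verified this for several families, among them $\mathrm{PSL}_2(q)$ and $\mathrm{SL}_2(q)$. For $G=\sym{n}$, Scharf's theorem on root numbers \cite{Scharf} shows that $\Psi_G$ is a character. This does not imply projectivity, which is a condition on the irreducible Brauer characters.

Our main result is Theorem \ref{T: Robinson}:
\[
\text{if Robinson's conjecture holds for $G$ and $p$, then it holds for $G\wr\sym{n}$ and $p$, for all $n$.}
\]
In particular it holds for all symmetric groups and all the reflection groups $G(m,k,n)$ at every prime, and for the alternating groups at odd primes. For trivial $G$ the projective module is one of the $e_\mu F\sym{n}$. In general it comes from Theorem \ref{T: wreath}, which turns any idempotent of $\Fp G$ into a family of projective modules for $G\wr\sym{n}$ with known filtrations. Neither proof requires any knowledge of decomposition numbers.

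We also prove Lim's three conjectures. The first two hold for every finite Coxeter group and every choice of idempotents (Theorem \ref{T: Coxeter}). The third holds for every $n$ divisible by $p$ (Theorem \ref{T: SES}). Furthermore, write $\wref$ for weak refinement, and let $\mu^\flat$ be the cycle type of the $p'$-part of a permutation of type $\mu$. Theorem \ref{T: trichotomy} shows that
\[
\Xi^qe_\mu F\sym{n}\ \text{ is }\
\begin{cases}
\text{zero}&\text{if }\mu^\flat\not\wref q,\\
\text{isomorphic to }e_\mu F\sym{n}&\text{if }\mu\wref q,\\
\text{not projective}&\text{otherwise.}
\end{cases}
\]
Two larger problems are not solved here. We do not prove Robinson's conjecture in general, nor even for the alternating groups when $p=2$. We also do not determine the projective summands of $\Lie_F(p^\ell)$.

Section \ref{S: prelim} collects the background material. In Section \ref{S: filtration} we filter the regular module of a Coxeter group using the projections of Tits. Decompositions of this kind are known from the theory of face algebras, see \cite{AM,Sal}; we give a direct proof because we need compatibility with change of rings. Section \ref{S: Xi} treats the modules $\Xi^qe_\mu F\sym{n}$. In Section \ref{S: wreath} we construct the projective modules for wreath products, and in Section \ref{S: Robinson} we apply them to Robinson's conjecture.

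\section{Preliminary}\label{S: prelim}

Throughout, $R$ is a commutative ring with $1$ and $F$ is a field of characteristic $p$. Modules for group algebras are right modules unless we say otherwise, and permutations act on the right. We assume that $p>0$ whenever $p$-elements or $p$-regular partitions are mentioned.

\subsection{Generalities}\label{SS: general}
Let $\lambda$ be a partition and $q$ a composition of $n$. We write $\lambda\wref q$ if the parts of $\lambda$ can be distributed into groups with sums $q_1,q_2,\ldots$. Equivalently, a permutation of cycle type $\lambda$ is conjugate to an element of the Young subgroup $\sym{q}$.

We write $g_{p'}$ for the $p'$-part of a group element $g$. Two partitions are $p$-equivalent, written $\lambda\sim_p\mu$, if permutations of these cycle types have conjugate $p'$-parts. This relation is generated by replacing a part $pa$ with $p$ parts equal to $a$. Merging equal parts for as long as possible leads to the unique $p$-regular partition $\mu$ in a class. Splitting parts for as long as possible leads to the unique member $\mu^\flat$ with no part divisible by $p$. Hence
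\begin{equation}\label{Eq: interval}
\mu^\flat\wref\lambda\wref\mu\qquad\text{whenever $\mu$ is $p$-regular and $\lambda\sim_p\mu$.}
\end{equation}
The partitions of $n$ into powers of $p$ form a single class.

\subsection{Modules for algebras}
We refer to \cite{Nav} for Brauer characters. The Brauer character of a module over $\Fp$ means that of its extension to $\overline{\mathbb F}_p$. The following form of Fitting's lemma will produce our projective modules.

\begin{lem}\label{L: Fitting}
Let $M$ be a module of finite dimension $d$. Let $y$ be an endomorphism of $M$ which preserves a filtration by submodules and acts as an idempotent on each factor $Q$. Then $y^dM$ is a direct summand of $M$, and it has a filtration with factors $yQ$.
\end{lem}
\begin{proof}
We have $M=y^dM\oplus\ker y^d$. Every $y$-stable submodule is the sum of its intersections with these two summands. So the factors of the induced filtration of $y^dM$ are the largest submodules of the $Q$ on which $y$ is invertible, and these are the $yQ$.
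\end{proof}

\subsection{The descent algebras}\label{SS: descent}
Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$, let $x_J\in RW$ be the sum of the minimal length representatives of the cosets $W_Jv$. By \cite{Sol}, the $x_J$ form a basis of a subalgebra $\D_R$ of $RW$, the descent algebra.

A parabolic subgroup is a conjugate of some $W_J$. An intersection of parabolic subgroups is parabolic, so each $w\in W$ lies in a smallest parabolic subgroup $Y(w)$. For a parabolic subgroup $Y$, let $\theta(x_J)(Y)$ be the number of cosets $W_Jv$ fixed by $Y$, and extend $\theta$ linearly to $\D_R$. We put $\theta(a)(w)=\theta(a)(Y(w))$. Then $\theta(x_J)$ is the permutation character of $W$ on the cosets of $W_J$, and $\theta$ is Solomon's homomorphism.

A face is a coset $A=W_Jv$. Its stabiliser under right multiplication is $W_A=v^{-1}W_Jv$. For $w\in W$, let $\pi_A(w)$ be the unique $a\in A$ for which $aw^{-1}$ has minimal length, and extend $\pi_A$ linearly to $RW$. It is a projection onto the span $RA$ of $A$. Directly from the definition, for $m\in RW$ and $v\in W$,
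\begin{equation}\label{Eq: sum}
\pi_{Av}(mv)=\pi_A(m)v,\qquad x_Jm=\sum_{A\in W_J\backslash W}\pi_A(m).
\end{equation}
We use the product of faces introduced by Tits \cite{Tits}; see also \cite{Bid,Brown}. For any two faces $A,A'$ there is a face $AA'$ such that
\begin{equation}\label{Eq: Tits}
\pi_A\circ\pi_{A'}=\pi_{AA'},\qquad AA'\subseteq A,\qquad W_{AA'}=W_A\cap W_{A'}.
\end{equation}
Comparing cardinalities, we see that $AA'=A$ whenever $W_A\leq W_{A'}$.

Now let $W=\sym{n}$, and identify a permutation $w$ with the word $(1)w\,(2)w\cdots(n)w$. The $x_J$ are the elements $\Xi^q$ of \cite{Lim}. A face corresponds to an ordered set partition $(B_1,\ldots,B_k)$ of $\{1,\ldots,n\}$, and consists of the words $w_1\cdots w_k$ in which $w_i$ is an ordering of $B_i$. Its stabiliser is $\prod_i\sym{B_i}$, and
\[
\pi_A(w)=w|_{B_1}\cdots w|_{B_k},
\]
where $w|_B$ is the subword formed by the letters in $B$. Thus parabolic subgroups correspond to set partitions, and their conjugacy classes correspond to partitions of $n$.

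\begin{thm}[{\cite[Corollary 6]{ES}, \cite[\S3]{Lim}}]\label{T: idem}
The descent algebra of $\sym{n}$ over $\Fp$ has orthogonal idempotents $e_\mu$, indexed by the $p$-regular partitions of $n$ and with sum $1$, such that $\theta(e_\mu)$ is the characteristic function of the permutations whose cycle type is $p$-equivalent to $\mu$.
\end{thm}

In what follows, the $e_\mu$ may be any idempotents with these properties.

\subsection{The higher Lie modules}\label{SS: Lie}
For a non-empty finite set $B$, let $\Lie_R(B)$ be the span of the Lie monomials which involve each letter of $B$ exactly once. Put $\Lie_R(n)=\Lie_R(\{1,\ldots,n\})$. We need three standard facts, which can be found in \cite{Reu}.
\begin{enumerate}
\item[(L1)] $\Lie_R(B)$ is a free direct summand, of rank $(|B|-1)!$, of the span of all orderings of $B$.
\item[(L2)] If $\emptyset\neq C\subsetneq B$, then the map $w\mapsto w|_C\otimes w|_{B\setminus C}$ vanishes on $\Lie_R(B)$.
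\item[(L3)] The character of $\Lie_\Z(n)$ vanishes at every permutation which has two cycles of different lengths.
\end{enumerate}
For a partition $\lambda$ of $n$, we define
\[
\HL_R(\lambda)=\bigoplus_X\bigotimes_{B\in X}\Lie_R(B),
\]
where $X$ runs over the set partitions of $\{1,\ldots,n\}$ with block sizes $\lambda$, and $\sym{n}$ acts by renaming letters. If $\lambda$ has $m_i$ parts equal to $i$, this module is induced from the outer tensor product of the $\Lie_R(i)^{\wr m_i}$. When no part of $\lambda$ is divisible by $p$, the module $\HL_F(\lambda)$ is the one denoted by $\Lie_F(\lambda)$ in \cite{Lim}; see \cite[\S4]{Lim}. In general the two differ.

\section{A Filtration of the Regular Module}\label{S: filtration}

Throughout this section, $W$ is a finite Coxeter group and the ring $R$ is arbitrary.

\begin{defn}
An ideal is a set $\U$ of parabolic subgroups which contains every parabolic subgroup of each of its members. For an ideal $\U$ and a face $A$, put
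\begin{align*}
K(\U)&=\{m\in RW:\pi_{A'}(m)=0\text{ whenever }W_{A'}\in\U\},\\
M(A)&=\{m\in RA:\pi_{A'}(m)=0\text{ whenever }W_{A'}\lneq W_A\}.
\end{align*}
\end{defn}

\begin{lem}\label{L: basic}
Let $A,A'$ be faces and let $\U$ be an ideal.
\begin{enumerate}
\item[(i)] $K(\U)$ is stable under $\pi_A$.
\item[(ii)] If $W_A\not\leq W_{A'}$, then $\pi_{A'}$ vanishes on $M(A)$.
\item[(iii)] If $W_A\leq W_{A'}$, then $\pi_{A'}$ maps $M(A)$ into $M(A'A)$, and $\pi_A\pi_{A'}$ is the identity on $M(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $W_{A''}\in\U$, then $\pi_{A''}\pi_A=\pi_{A''A}$ and $W_{A''A}\in\U$. This gives (i).

On $M(A)$ we have $\pi_{A'}=\pi_{A'}\pi_A=\pi_{A'A}$, and $W_{A'A}=W_{A'}\cap W_A$. In case (ii) this is a proper subgroup of $W_A$, so the operator vanishes. In case (iii) it is $W_A$. Moreover, $\pi_{A''}\pi_{A'}=\pi_{A''}$ whenever $W_{A''}\leq W_A$, which gives both assertions of (iii).
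\end{proof}

\begin{prop}\label{P: decomposition}
For each parabolic subgroup $Y$, choose a face $A_Y$ with stabiliser $Y$. Then, for every ideal $\U$,
\[
K(\U)=\bigoplus_{Y\notin\U}M(A_Y).
\]
Furthermore, $M(A_Y)$ is obtained by base change from the corresponding lattice over $\Z$, and it is free of rank $|\{w\in W:Y(w)=Y\}|$.
\end{prop}
\begin{proof}
Let $Y$ be minimal among the parabolic subgroups outside $\U$. Put $\U'=\U\cup\{Y\}$, which is an ideal, and $A=A_Y$. No member of $\U$ contains $Y$, so $M(A)\subseteq K(\U)$ by Lemma \ref{L: basic}(ii). Every proper parabolic subgroup of $Y$ lies in $\U$, so $\pi_A$ maps $K(\U)$ into $M(A)$ by Lemma \ref{L: basic}(i). If $W_{A'}=Y$, then $\pi_{A'}=\pi_{A'}\pi_A$. Hence the kernel of $\pi_A$ on $K(\U)$ is $K(\U')$, and
\[
K(\U)=K(\U')\oplus M(A).
\]
The first assertion follows by downward induction on $\U$. The induction starts because $\pi_W$ is the identity, so that $K(\U)=0$ when $\U$ consists of all parabolic subgroups.

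Taking $\U=\emptyset$ gives $RW=\bigoplus_YM(A_Y)$. For $R=\Z$ the summands are free. Their base changes to $R$ lie in the corresponding modules $M(A_Y)$ over $R$, and their sum is $RW$. So they are equal to those modules.

Finally, fix a face $A$ with stabiliser $Y$. For $Y'\leq Y$ we may replace $A_{Y'}$ by $AA_{Y'}$, and so assume that $A_{Y'}\subseteq A$. This does not change any rank, by Lemma \ref{L: basic}(iii). Applying $\pi_A$ to the decomposition of $RW$ gives $RA=\bigoplus_{Y'\leq Y}M(A_{Y'})$. So the ranks for $Y'\leq Y$ add up to $|Y|$. The numbers $|\{w:Y(w)=Y'\}|$ have the same property, and the formula follows by induction on $Y$.
\end{proof}

If $W_A=Y$, then $N_W(Y)$ acts on $M(A)$ by $m\cdot v=\pi_A(mv)$. This follows from \eqref{Eq: sum} and Lemma \ref{L: basic}(iii). We put
\[
\HL_R(Y)=\Ind_{N_W(Y)}^WM(A).
\]
Its rank is the number of $w\in W$ such that $Y(w)$ is conjugate to $Y$.

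\begin{thm}\label{T: filtration}
Let $\U\subset\U'$ be ideals which are stable under conjugation, and suppose that $\U'\setminus\U$ is the conjugacy class of $Y$. Then $K(\U)$ and $K(\U')$ are $(\D_R,RW)$-bimodules, and the following hold.
\begin{enumerate}
\item[(i)] For $Y'$ conjugate to $Y$, the image $\overline M(Y')$ of $M(A_{Y'})$ in $K(\U)/K(\U')$ does not depend on the choice of $A_{Y'}$. The quotient is the direct sum of the $\overline M(Y')$, and it is isomorphic to $\HL_R(Y)$.
\item[(ii)] $\pi_{A'}$ acts on $\overline M(Y')$ as the identity if $Y'\leq W_{A'}$, and as zero otherwise.
\item[(iii)] Each $a\in\D_R$ acts on $K(\U)/K(\U')$ as the scalar $\theta(a)(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
The bimodule property follows from \eqref{Eq: sum} and Lemma \ref{L: basic}(i). Let $W_A=Y'$, let $m\in M(A)$, and suppose that $Y'\leq W_{A'}$. We claim that
\begin{equation}\label{Eq: congruence}
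\pi_{A'}(m)-m\in K(\U').
\end{equation}
Let $W_{A''}\in\U'$. If $W_{A''}=Y'$, then $\pi_{A''}\pi_{A'}=\pi_{A''}$. Otherwise $W_{A''}$ does not contain $Y'$. For a larger member of $\U'$ would lie in $\U$, and this would force $Y'\in\U$. In that case $\pi_{A''}$ kills both $m$ and $\pi_{A'}(m)$, by Lemma \ref{L: basic}. This proves the claim.

Taking $W_{A'}=Y'$ in \eqref{Eq: congruence} shows that $\overline M(Y')$ is independent of the chosen face. The sum is direct by Proposition \ref{P: decomposition}. Right multiplication by $v$ carries $M(A)$ to $M(Av)$, so $W$ permutes the summands transitively. By \eqref{Eq: congruence} again, the stabiliser of a summand acts on it as defined above. This proves (i).

Part (ii) follows from \eqref{Eq: congruence} and Lemma \ref{L: basic}(ii). Summing (ii) over the cosets of $W_J$ and using \eqref{Eq: sum} gives (iii) for $a=x_J$, and hence for all $a$.
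\end{proof}

We now identify these modules in type $A$.

\begin{prop}\label{P: type A}
Let $W=\sym{n}$ and $A=(B_1,\ldots,B_k)$. Then $M(A)$ is the concatenation product $\Lie_R(B_1)\cdots\Lie_R(B_k)$. If $\lambda$ is the partition formed by the numbers $|B_i|$, then $\HL_R(W_A)\cong\HL_R(\lambda)$.
\end{prop}
\begin{proof}
Suppose that $W_{A'}\lneq W_A$. Then some block of $A'$ is a non-empty proper subset $C$ of some $B_i$. The word $\pi_{A'}(w_1\cdots w_k)$ depends on $w_i$ only through $w_i|_C$ and $w_i|_{B_i\setminus C}$. So the product lies in $M(A)$, by (L2).

By (L1), the product is a direct summand of $R\sym{n}$ of rank $\prod_i(|B_i|-1)!$. This is the number of permutations with orbits $B_1,\ldots,B_k$, which is the rank of $M(A)$. Hence the two are equal. If $W_{A'}=W_A$, then $\pi_{A'}$ merely reorders the factors of the product, and the last assertion follows.
\end{proof}

\section{The Module $\Xi^qe_\mu F\sym{n}$ and its Structure}\label{S: Xi}

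We first work with an arbitrary finite Coxeter group and an arbitrary field. We then specialise to the symmetric group and $p>0$.

\subsection{Dimension and direct sum decomposition}
Let $\U_J$ be the ideal of parabolic subgroups which are conjugate to a subgroup of $W_J$.

\begin{thm}\label{T: Coxeter}
Let $W$ be a finite Coxeter group, let $J\subseteq S$, and let $e\in\D_F$ be an idempotent.
\begin{enumerate}
\item[(i)] The module $x_JeFW$ has a filtration with one factor $\HL_F(Y)$ for each conjugacy class of subgroups $Y\in\U_J$ such that $\theta(e)(Y)=1$.
\item[(ii)] Its dimension is the number of $w\in W$ which are conjugate to an element of $W_J$ and satisfy $\theta(e)(w)=1$.
\item[(iii)] If $e_1,\ldots,e_r\in\D_F$ are orthogonal idempotents with sum $1$, then $x_JFW=\bigoplus_ix_Je_iFW$.
\end{enumerate}
\end{thm}
\begin{proof}
The cosets of $W_J$ are disjoint. So, by \eqref{Eq: sum}, we have $x_Jm=0$ if and only if $\pi_A(m)=0$ for every coset $A$ of $W_J$. The stabilisers of these cosets are the conjugates of $W_J$. If $W_{A'}\leq W_A$, then $\pi_{A'}=\pi_{A'}\pi_A$. Hence the kernel of left multiplication by $x_J$ is $K=K(\U_J)$.

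By Theorem \ref{T: filtration}, $K$ is stable under left multiplication by $\D_F$. The isomorphism $FW/K\to x_JFW$ carries $e(FW/K)$ onto $x_JeFW$, and (iii) follows.

Now choose a maximal chain of conjugation-stable ideals from $\emptyset$ to $\U_J$. It gives a filtration of the bimodule $FW/K$ whose factors are the $\HL_F(Y)$ with $Y\in\U_J$. The idempotent $e$ acts on $\HL_F(Y)$ as $\theta(e)(Y)$, which is therefore $0$ or $1$. This proves (i), and (ii) follows by adding dimensions.
\end{proof}

For $W=\sym{n}$, we obtain the first two conjectures of \cite[\S8.3]{Lim}.

\begin{cor}\label{C: Lim}
For every composition $q$ of $n$, we have $\Xi^qF\sym{n}=\bigoplus_\mu\Xi^qe_\mu F\sym{n}$. The summand $\Xi^qe_\mu F\sym{n}$ has a filtration with one factor $\HL_F(\lambda)$ for each partition $\lambda$ such that $\lambda\sim_p\mu$ and $\lambda\wref q$. Its dimension is the number of permutations with these cycle types.
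\end{cor}

\begin{eg}
Let $p=2$ and $q=(3,2)$. For $\mu=(4,1)$, the relevant partitions are $(2^2,1)$, $(2,1^3)$ and $(1^5)$, so the dimension is $15+10+1=26$. For $\mu=(3,2)$, they are $(3,2)$ and $(3,1^2)$, so the dimension is $20+20=40$. These values agree with the table computed in \cite[\S8.3]{Lim}.
\end{eg}

\subsection{An exact sequence}
The case $\ell=1$ of the next theorem is a form of \cite[Theorem 10]{ES}. The case $k=1$ is Lim's third conjecture.

\begin{thm}\label{T: SES}
Let $n=kp^\ell$, where $p\nmid k$ and $\ell\geq1$, and let $\xi=(n/p,\ldots,n/p)$. Inclusion and left multiplication by $\Xi^\xi$ give an exact sequence
\[
0\to\Lie_F(n)\to e_{(n)}F\sym{n}\to\Xi^\xi e_{(n)}F\sym{n}\to0.
\]
\end{thm}
\begin{proof}
Let $\U$ consist of all proper parabolic subgroups. Then $K(\U)=\Lie_F(n)$ by Propositions \ref{P: decomposition} and \ref{P: type A}. By Theorem \ref{T: filtration}, $e_{(n)}$ acts on this module as the identity and $\Xi^\xi$ acts on it as zero. So we have a complex, with an injection on the left and a surjection on the right.

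It remains to compare dimensions. By Corollary \ref{C: Lim}, applied to $q=(n)$ and to $q=\xi$, it is enough to show that $\lambda\wref\xi$ whenever $(n)\neq\lambda\sim_p(n)$. The parts of such a $\lambda$ have the form $kp^j$ with $j<\ell$. When they are listed in decreasing order, each part divides $n/p$ and all the earlier parts. So the partial sums include every positive multiple of $n/p$ up to $n$, as required.
\end{proof}

\subsection{The projective summands}
Let $V$ be a two-dimensional vector space over $F$, and let $L(V)$ be the free Lie algebra inside the tensor algebra $T(V)$. The group $\sym{n}$ acts on $V^{\otimes n}$ on the left by place permutations. An element $m\in F\sym{n}$ sends $v_1\otimes\cdots\otimes v_n$ to the result of substituting $v_i$ for the letter $i$ in $m$.

We give $T(V)$ the coproduct for which $V$ is primitive. Then $\Xi^q$ acts as the component of degree $q$ of the iterated coproduct, followed by concatenation. Hence, for homogeneous primitive elements $y_1,\ldots,y_l$ of total degree $n$,
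\begin{equation}\label{Eq: GR}
\Xi^q\cdot y_1\cdots y_l=\sum y_{I_1}y_{I_2}\cdots.
\end{equation}
The sum is over the ways of distributing $\{1,\ldots,l\}$ into sets $I_1,I_2,\ldots$ such that $y_{I_i}=\prod_{j\in I_i}y_j$ has degree $q_i$. Compare \cite[Theorem 2.1]{GR}.

\begin{thm}\label{T: trichotomy}
Let $\mu$ be a $p$-regular partition and $q$ a composition of $n$, and put $Q=\Xi^qe_\mu F\sym{n}$.
\begin{enumerate}
\item[(i)] $Q=0$ if and only if $\mu^\flat\not\wref q$.
\item[(ii)] If $\mu\wref q$, then $Q\cong e_\mu F\sym{n}$.
\item[(iii)] If $\mu^\flat\wref q$ and $\mu\not\wref q$, then $Q$ is not projective.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (i) and (ii) follow from \eqref{Eq: interval} and Corollary \ref{C: Lim}, since $Q$ is a quotient of $e_\mu F\sym{n}$.

For (iii), write $e=e_\mu$ and $N=V^{\otimes n}$. Let $K$ be the kernel of left multiplication by $\Xi^q$ on $F\sym{n}$. Then $Q\cong eF\sym{n}/eK$, and so $Q\otimes_{F\sym{n}}N\cong eN/eKN$. Suppose that $Q$ is projective. Then it is injective, and hence a direct summand of $F\sym{n}$. Tensoring the inclusion with $N$ shows that
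\begin{equation}\label{Eq: injective}
\Xi^q:eN/eKN\longrightarrow N\quad\text{is injective.}
\end{equation}
We shall find a non-zero element in its kernel.

Fix an ordered homogeneous basis of $L(V)$. The ordered monomials in this basis form a basis of $T(V)$. The type of a product of homogeneous Lie elements is the partition formed by their degrees. Straightening a product of type $\lambda$ yields only ordered monomials of types $\nu$ with $\lambda\wref\nu$. By Propositions \ref{P: decomposition} and \ref{P: type A}, $KN$ is spanned by products of types $\lambda\not\wref q$. So its elements involve only ordered monomials of such types.

Let $\mu^\flat$ have $m_k$ parts equal to $k$. Choose a basis element $z_k$ of $L(V)$ in each degree $k$, which is possible because $\dim V=2$. Let $v$ be the ordered monomial $\prod_kz_k^{m_k}$. It lies in $M(A)N$ for a face $A$ of type $\mu^\flat$. Apply Theorem \ref{T: filtration}(iii), taking for $\U$ the parabolic subgroups which contain no conjugate of $W_A$. It shows that $ev-v$ is a combination of products whose types are strictly coarser than $\mu^\flat$. So $v$ occurs in $ev$ with coefficient $1$. Since $\mu^\flat\wref q$, we conclude that $ev\notin KN$, and in particular $ev\notin eKN$.

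On the other hand, each $z_k^{p^j}$ is primitive, because the characteristic is $p$. Expanding each $m_k$ in base $p$ expresses $v$ as a product of primitive elements whose degrees are the parts of $\mu$. By \eqref{Eq: GR}, $ev$ is a combination of products of these same elements in various orders. As $\mu\not\wref q$, a second application of \eqref{Eq: GR} gives $\Xi^qev=0$. This contradicts \eqref{Eq: injective}.
\end{proof}

\begin{cor}
The module $\Xi^qF\sym{n}$ is projective if and only if the set $\{\lambda:\lambda\wref q\}$ is a union of $p$-equivalence classes.
\end{cor}

\section{Modular Idempotents for Wreath Products}\label{S: wreath}

In this section $p>0$, $G$ is a finite group and $\Gamma_n=G\wr\sym{n}$. We fix an idempotent $e\in\Fp G$ and put $P=e\Fp G$. All Lie modules are taken over $\Fp$.

For a finite set $B$, let $G^B$ be the group of functions $B\to G$, which we call colourings. The group $\Gamma_B=G\wr\sym{B}$ acts on $\Fp[G^B]$ on the right: its base group acts by right multiplication, and $\sym{B}$ permutes the coordinates. The diagonal copy of $G$ acts by left multiplication and commutes with $\Gamma_B$.

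\begin{defn}
The coloured Lie module is the $\Fp\Gamma_B$-module
\[
\Lie(B;P)=e\,\Fp[G^B]\otimes\Lie(B),
\]
where $\Lie(B)$ is inflated from $\sym{B}$. For a partition $\lambda$ of $n$, the coloured higher Lie module is the $\Fp\Gamma_n$-module
\[
\HL(\lambda;P)=\bigoplus_X\bigotimes_{B\in X}\Lie(B;P),
\]
where $X$ runs over the set partitions of $\{1,\ldots,n\}$ with block sizes $\lambda$.
\end{defn}

Since $e\,\Fp[G^B]\cong P\otimes_{\Fp G}\Fp[G^B]$, these modules depend only on $P$.

The operators in the next proof are the coloured analogues of the $\pi_A$. They underlie Hsiao's description \cite{Hsiao} of the Mantaci--Reutenauer algebra \cite{MR}. The idea of splitting off a summand by iterating a convolution product of endomorphisms is taken from Selick--Wu \cite{SW}.

\begin{thm}\label{T: wreath}
For every $p$-regular partition $\mu$ of $n$, the regular module $\Fp\Gamma_n$ has a direct summand $P_\mu$ which has a filtration with one factor $\HL(\lambda;P)$ for each partition $\lambda\sim_p\mu$.
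\end{thm}
\begin{proof}
We realise the regular module as $\Fp[G^n]\otimes\Fp\sym{n}$, where $\Gamma_n$ acts on the second factor through $\sym{n}$. Indeed, $\Gamma_n$ acts freely and transitively on the pairs consisting of a colouring of the letters and a word.

Choose a maximal chain of conjugation-stable ideals $\U$ for $\sym{n}$. The submodules $\Fp[G^n]\otimes K(\U)$ form a filtration of the regular module. By Theorem \ref{T: filtration} and Proposition \ref{P: type A}, it has one factor
\begin{equation}\label{Eq: factor}
\bigoplus_X\bigotimes_{B\in X}\bigl(\Fp[G^B]\otimes\Lie(B)\bigr)
\end{equation}
for each partition $\lambda$ of $n$, where $X$ runs over the set partitions with block sizes $\lambda$.

The coefficients of $e$ lie in the prime field. So we can write
\[
e=g_1+\cdots+g_N
\]
with $g_i\in G$, allowing repetitions. For a function $f:\{1,\ldots,n\}\to\{1,\ldots,N\}$, let $A_f$ be the face whose blocks are the non-empty sets among $f^{-1}(1),\ldots,f^{-1}(N)$, in this order. Let $g_f$ be the operator on $\Fp[G^n]$ which multiplies the colour of each letter $i$ on the left by $g_{f(i)}$. Put
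\[
z=\sum_fg_f\otimes\pi_{A_f}.
\]
Each term commutes with the base group $G^n$. Conjugation by $\sym{n}$ permutes the terms. So $z$ is an endomorphism of the regular module, and it preserves the filtration by Lemma \ref{L: basic}(i).

We compute $z$ on the summand of \eqref{Eq: factor} indexed by $X$. By Theorem \ref{T: filtration}(ii), the term indexed by $f$ acts as zero unless $f$ is constant on every block of $X$. If it is, then $\pi_{A_f}$ acts as the identity, and $g_f$ acts on each $\Fp[G^B]$ as the diagonal element $g_{f(B)}$. The values $f(B)$ range independently over $\{1,\ldots,N\}$. Hence $z$ acts as
\[
\bigotimes_{B\in X}(g_1+\cdots+g_N)=\bigotimes_{B\in X}e.
\]
Thus $z$ acts on \eqref{Eq: factor} as an idempotent with image $\HL(\lambda;P)$.

The operator $1\otimes e_\mu$ is also an endomorphism of the regular module which preserves the filtration. By Theorems \ref{T: idem} and \ref{T: filtration}(iii), it acts on \eqref{Eq: factor} as $1$ if $\lambda\sim_p\mu$, and as $0$ otherwise. The theorem follows on applying Lemma \ref{L: Fitting} to $y=z\circ(1\otimes e_\mu)$.
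\end{proof}

\begin{rem}
The prime field cannot be replaced by a larger one. Let $p=2$, $G=C_3$ and $n=2$, and let $P$ be a non-trivial one-dimensional module $\omega$ over $\mathbb F_4$. On restriction to $G^2$, the character $\omega\boxtimes\omega$ occurs once in $\HL((1^2);P)$ and does not occur in $\HL((2);P)$. But it occurs an even number of times in every projective module for $\Gamma_2$.
\end{rem}

\section{The Character Counting $p$-Elements}\label{S: Robinson}

Throughout this section $p>0$. A projective module in characteristic $p$ lifts uniquely to characteristic zero. The character of the lift vanishes on $p$-singular elements, and agrees with the Brauer character on the other elements. So we may state Robinson's conjecture as follows.

\begin{conj}[{\cite{Rob}}]\label{Con: Robinson}
For every finite group $G$, the restriction of $\Psi_G$ to the $p$-regular elements is the Brauer character of a projective $\overline{\mathbb F}_pG$-module.
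\end{conj}

On $p$-regular elements, $\Psi_G$ is the permutation character of $G$ acting by conjugation on its $p$-elements. Let $\Phi_\beta$ be the projective indecomposable character belonging to an irreducible Brauer character $\beta$. By the orthogonality relations, $\Psi_G=\sum_\beta m_\beta\Phi_\beta$, where
\begin{equation}\label{Eq: m}
m_\beta=\frac1{|G|}\sum_{y\ p\text{-regular}}\Psi_G(y)\beta(y^{-1})=\frac1{|G|}\sum_{g\in G}\beta(g_{p'}).
\end{equation}
The conjecture says that every $m_\beta$ is a non-negative integer.

\begin{lem}\label{L: reductions}
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] If Conjecture \ref{Con: Robinson} holds for $G$, then there is an idempotent $e\in\Fp G$ such that $e\Fp G$ has Brauer character $\Psi_G$.
\item[(ii)] If it holds for $G$, then it holds for every normal subgroup of index prime to $p$.
\item[(iii)] If it holds for $G/O$, where $O$ is a normal $p$-subgroup, then it holds for $G$.
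\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{Eq: m}, we have $0\leq m_\beta\leq\beta(1)$. The map $y\mapsto y^p$ permutes the $p$-regular elements and preserves their centralisers. So $m_\beta$ is unchanged when $\beta$ is replaced by its Frobenius twist. The semisimple quotient of $\Fp G$ is a product of matrix algebras over finite fields. There is one factor, of size $\beta(1)$, for each Frobenius orbit of irreducible Brauer characters. Choose an idempotent of rank $m_\beta$ in each factor, and lift their sum to $\Fp G$.

(ii) Such a subgroup $H$ contains all the $p$-elements of $G$. So $\Psi_H$ is the restriction of $\Psi_G$.

(iii) The groups $G$ and $G/O$ have the same simple modules, and \eqref{Eq: m} gives the same numbers for both.
\end{proof}

For a non-empty finite set $B$, let $\Omega_B$ be the set of $p$-elements of $\Gamma_B$ whose image in $\sym{B}$ is a single cycle on $B$. This set is empty unless $|B|$ is a power of $p$. The group $\Gamma_B$ acts on it by conjugation.

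\begin{lem}\label{L: one cycle}
Suppose that $P=e\Fp G$ has Brauer character $\Psi_G$, and that $m=|B|$ is a power of $p$. Then $\Lie(B;P)$ and $\Fp\Omega_B$ have the same Brauer character.
\end{lem}
\begin{proof}
Let $y\in\Gamma_B$ be $p$-regular, with image $\sigma\in\sym{B}$.

Suppose first that $\sigma\neq1$. The centraliser of an $m$-cycle is a $p$-group, so $y$ fixes no element of $\Omega_B$. The cycles of $\sigma$ cannot all have the same length, since that length would be a power of $p$. So the Brauer character of $\Lie(B)$ vanishes at $\sigma$ by (L3). Hence that of $\Lie(B;P)$ vanishes at $y$.

Now let $\sigma=1$, so that $y=(h_1,\ldots,h_m)\in G^B$. The restriction of $\Lie(B;P)$ to $G^B$ is the sum of $(m-1)!$ copies of the module induced from $P$ along the diagonal embedding. If the $h_i$ are not all conjugate, its Brauer character vanishes at $y$. In that case $y$ also commutes with no element of $\Omega_B$.

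Otherwise we may assume that $h_i=h$ for all $i$. Put $C=C_G(h)$. The formula for an induced character gives the value
\[
(m-1)!\,|C|^{m-1}\,\Psi_G(h).
\]
Consider an element $(u_1,\ldots,u_m)c$, where $c$ is an $m$-cycle. It commutes with $y$ if and only if every $u_i$ lies in $C$. It is a $p$-element if and only if the product of the $u_i$ taken along $c$ is a $p$-element. There are $(m-1)!$ choices for $c$, then $|C|^{m-1}$ choices for all but one of the $u_i$, and then $\Psi_G(h)$ choices for the last. The two values agree.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T: Robinson}
Suppose that Conjecture \ref{Con: Robinson} holds for a finite group $G$ and a prime $p$. Then it holds for $G\wr\sym{n}$ and $p$, for every $n\geq1$. More precisely, let $e$ be as in Lemma \ref{L: reductions}(i), and let $\mu$ be the $p$-regular partition of $n$ into powers of $p$. Then the projective module $P_\mu$ of Theorem \ref{T: wreath} has Brauer character $\Psi_{G\wr\sym{n}}$.
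\end{thm}
\begin{proof}
Suppose that we are given an $\Fp\Gamma_B$-module $U[B]$ for each non-empty finite set $B$, naturally with respect to bijections. Put
\[
\Sym(U)=\bigoplus_X\bigotimes_{B\in X}U[B],
\]
where $X$ runs over all set partitions of $\{1,\ldots,n\}$. This is an $\Fp\Gamma_n$-module.

Its Brauer character at a $p$-regular element $y$ is a sum over the set partitions $X$ fixed by $y$. By the formula for tensor induction, the term for $X$ is a product with one factor for each orbit of $\langle y\rangle$ on the blocks of $X$. For an orbit of length $r$ containing $B$, the factor is the Brauer character of $U[B]$ at the component of $y^r$ in $\Gamma_B$, which is again $p$-regular. So the Brauer character of $\Sym(U)$ depends only on those of the modules $U[B]$.

Take $U[B]=\Lie(B;P)$ if $|B|$ is a power of $p$, and $U[B]=0$ otherwise. Then $\Sym(U)=\bigoplus_{\lambda\sim_p\mu}\HL(\lambda;P)$. By Theorem \ref{T: wreath}, this has the same Brauer character as $P_\mu$.

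Next take $U[B]=\Fp\Omega_B$. A $p$-element of $\Gamma_n$ is specified by the set partition $X$ into orbits of its image in $\sym{n}$, together with an element of $\Omega_B$ for each $B\in X$. So $\Sym(U)$ is the permutation module on the $p$-elements of $\Gamma_n$, whose Brauer character is $\Psi_{\Gamma_n}$.

By Lemma \ref{L: one cycle}, the two choices of $U$ give the same Brauer character.
\end{proof}

\begin{cor}\label{C: families}
Conjecture \ref{Con: Robinson} holds in the following cases.
\begin{enumerate}
\item[(i)] The symmetric groups, for every $p$. The projective module is $e_\mu\Fp\sym{n}$, where $\mu$ is the $p$-regular partition of $n$ into powers of $p$.
\item[(ii)] The alternating groups, for odd $p$.
\item[(iii)] The complex reflection groups $G(m,k,n)$, and in particular all classical Weyl groups, for every $p$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $G=1$ and $e=1$. The operator $z$ in the proof of Theorem \ref{T: wreath} is then the identity. Part (ii) follows from (i) and Lemma \ref{L: reductions}(ii).

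For (iii), let $m'$ and $k'$ be the $p'$-parts of $m$ and $k$. The Sylow $p$-subgroup of the diagonal subgroup of $G(m,k,n)$ is normal, with quotient $G(m',k',n)$. The latter is a normal subgroup of index $k'$ in $C_{m'}\wr\sym{n}$. The conjecture holds for $C_{m'}$, because the trivial module is projective. Now apply Theorem \ref{T: Robinson} and Lemma \ref{L: reductions}.
\end{proof}

By \eqref{Eq: m}, part (i) has the following interpretation. For every irreducible Brauer character $\beta$ of $\sym{n}$, the average of $\beta(g_{p'})$ over $\sym{n}$ is the multiplicity of the corresponding projective indecomposable module in $e_\mu\Fp\sym{n}$. In particular, this average is non-negative.

\begin{eg}
Let $p=2$ and $n=5$, so that $\mu=(4,1)$. On the classes $(1^5)$, $(3,1^2)$ and $(5)$, the function $\Psi_{\sym{5}}$ takes the values $56$, $2$ and $1$. The irreducible Brauer characters labelled by $(5)$, $(4,1)$ and $(3,2)$ take the values $(1,1,1)$, $(4,1,-1)$ and $(4,-2,-1)$. Formula \eqref{Eq: m} reads
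\[
m_\beta=\tfrac1{120}\bigl(56\,\beta(1^5)+40\,\beta(3,1^2)+24\,\beta(5)\bigr).
\]
Writing $P^\gamma$ for the projective indecomposable modules, we obtain
\[
e_{(4,1)}\mathbb F_2\sym{5}\cong P^{(5)}\oplus P^{(4,1)}\oplus P^{(4,1)}\oplus P^{(3,2)},
\]
of dimension $24+8+8+16=56$.
\end{eg}

For the alternating groups with $p=2$, one would need a projective module with the same composition factors as the sum of those $\HL_F(\lambda)$ for which $\lambda$ is the cycle type of an even $2$-element. These partitions need not form a union of $2$-equivalence classes. So the idempotents of the descent algebra do not separate them, and this case remains open.

\end{document}
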